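\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\iwr}{\textnormal{\textsc{iwr}}}
\newcommand{\aphci}{\textnormal{\textsc{aph-ci}}}
\newcommand{\dan}{\mathrm{DAN}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotic E-Variables via Random Splitting}
\author{Claude}
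\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large-sample confidence intervals whose level may be chosen after seeing the data are built from asymptotic e-variables. The basic example is the exponential of a self-normalized sum. Chugg, Gauthier, Jordan, Ramdas, and Waudby-Smith proved that it is valid throughout the domain of attraction of the Gaussian, and uniformly over distributions with bounded skew. Their proof rests on the moment inequalities of Gin\'e, G\"otze, and Mason and on a self-normalized Berry--Esseen bound. We give a short proof that needs neither. We split the sample at random into blocks, and obtain sub-Gaussian tails from one use of Markov's inequality and one of Jensen's. The same argument covers the pointwise and the uniform statement, and in the latter it replaces the third moment by uniform integrability of the standardized squares.
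\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

A classical asymptotic confidence interval needs only a limit in distribution. An interval that stays valid at a data-dependent significance level needs more, namely a bound on an expectation. Chugg et al.~\cite{chugg} make this precise by showing that, under mild regularity, such ``post-hoc'' intervals are exactly those obtained by thresholding asymptotic e-variables.

Their central example is due to Ignatiadis, Wang, and Ramdas~\cite{iwr}. For iid observations $X_1,\dots,X_n$ and a candidate mean $\theta$, put
\[
S_n(\theta)=\sum_{i\le n}(X_i-\theta),\qquad
V_n(\theta)=\Big(\sum_{i\le n}(X_i-\theta)^2\Big)^{1/2},\qquad
T_n(\theta)=\frac{S_n(\theta)}{V_n(\theta)},
\]
and define
\begin{equation}\label{eq:iwr}
E_n^\iwr(\theta;\lambda)=\exp\big(\lambda T_n(\theta)-\lambda^2/2\big).
\end{equation}
If $T_n$ is asymptotically standard normal, then $E_n^\iwr$ converges in distribution to a variable with mean one. The difficulty is to show that the means converge too. This requires exponential control of the tails of $T_n$, although the data need not be symmetric and may have infinite variance. We obtain that control from the following observation.

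\begin{tcolorbox}[breakable,sharp corners,colback=pink!10]
Deal the observations at random into $k$ blocks. On average a block receives a $1/k$ share of the sum and a $1/k$ share of the sum of squares, so its self-normalized sum is roughly $T_n/\sqrt{k}$. If $|T_n|$ is a large multiple of $\sqrt k$, many blocks should therefore have a large self-normalized sum. But the blocks are independent iid samples, and for each of them this is a rare event. Hence such a value of $|T_n|$ has probability exponentially small in $k$.
\end{tcolorbox}

\subsection{Contributions and outline}

Section~\ref{sec:prelims} collects the definitions. Our contributions are the following.
\begin{enumerate}
\item Section~\ref{sec:main} states Theorem~\ref{thm:main}, which contains both halves of the main theorem of Chugg et al.~\cite[Theorem 3.1]{chugg}. We prove them by a single argument, using only the textbook facts listed in Section~\ref{sec:notation} and the classical criterion~\eqref{eq:slow}.
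\item Section~\ref{sec:splitting} gives the new step, Proposition~\ref{prop:split}, which turns the observation above into a tail bound with explicit constants. The other ingredient is a routine central limit theorem (Section~\ref{sec:clt}), which we also prove in full.
\item Section~\ref{sec:cis} recovers the resulting confidence intervals. It also shows that the mixture interval is distribution-uniform, a point left open in~\cite[Section 3.3]{chugg}.
\end{enumerate}
Appendix~\ref{app:bounded} explains how the boundedness hypothesis on $\lambda$ must be read, and Appendix~\ref{app:proofs} contains the proofs not given in the text.

\subsection{Related work}

Ignatiadis et al.~\cite{iwr} proved that~\eqref{eq:iwr} is an asymptotic e-variable when the variance is finite. The extension by Chugg et al.~\cite{chugg} quotes three results of Gin\'e, G\"otze, and Mason~\cite{ggm}: tightness of $(T_n)$ gives bounded first moments (Lemma 2.4), bounded first moments give exponential moments (Theorem 2.5), and $T_n$ is asymptotically normal (Theorem 3.3). The uniform case is then treated separately. It uses the Berry--Esseen bound of Bentkus and G\"otze~\cite{bg} twice, a distribution-uniform theorem on convergence of means, and a perturbation argument in $\lambda$.

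The closest predecessor of our argument is~\cite{ggm}, and the fact that tight self-normalized sums are sub-Gaussian is theirs. They too cut the sample into blocks. They do so to bound mixed moments of the ratios $(X_i-\theta)/V_n$, which are then summed in a multinomial expansion. Drawing the blocks at random lets us pass directly from one quantile of $T_n$ to its whole tail, with no moment expansion. We have not found this proof in the literature. Counting exceptional blocks to turn a constant probability into an exponentially small one is the idea behind the median of means~\cite{ny}, and Minsker and Ndaoud~\cite{mn} use self-normalized sums over blocks for robust mean estimation.

We claim no novelty for the central limit step. It is the easy direction of~\cite[Theorem 3.3]{ggm}, with the normalizing constants chosen as in~\cite{bg}. Condition~\eqref{eq:lindeberg} below, and the device of proving uniformity along arbitrary sequences of distributions, appear in Romano's study of the $t$-test~\cite{romano}. Li et al.~\cite{li} have recently characterized the self-normalized central limit theorem for general independent arrays, and Martinez-Taboada et al.~\cite{mcr} have built asymptotic e-variables from other functions of $T_n$.

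\subsection{Notation and background}\label{sec:notation}

The observations $(X_n)$ are iid with law $P$ and mean $\theta(P)$. We also write $P$ for the underlying probability measure, and $\calP$ for a family of such laws. Under $P$ we set $Y_i=X_i-\theta(P)$, and $S_n,V_n,T_n$ without an argument are evaluated at $\theta(P)$. We take $0/0=0$. By Cauchy--Schwarz, $|T_n|\le\sqrt n$. Throughout, $Z\sim N(0,1)$ and $\E[W;A]=\E[W\mathbf 1_A]$.

We use L\'evy's continuity theorem and Slutsky's theorem. We also use that if $W_n\to W$ in distribution and $\sup_n\E W_n^2<\infty$, then $\E W_n\to\E W$~\cite[Theorem 25.12 and its corollary]{billingsley}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Asymptotic e-variables and post-hoc confidence intervals}

We follow the terminology of~\cite{chugg}.

\begin{definition}
Nonnegative random variables $(E_n)$ form a \emph{$\calP$-uniform asymptotic e-variable} if $\limsup_n\sup_{P\in\calP}\E_P[E_n]\le1$. It is \emph{sharp} if equality holds. Random sets $(\calH_n(\alpha))$ form a \emph{$\calP$-uniform asymptotic post-hoc confidence interval} (\aphci) for the mean if
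\[
\limsup_{n\to\infty}\sup_{P\in\calP}\E_P\left[\sup_{\alpha>0}\frac{\ind{\theta(P)\notin\calH_n(\alpha)}}{\alpha}\right]\le1 .
\]
The \emph{pointwise} notions ask for the same bounds for each singleton $\{P\}$.
\end{definition}

\subsection{Distributional assumptions}

Let $\dan(\theta)$ be the set of laws with mean $\theta$ in the domain of attraction of the Gaussian, meaning that some affine normalization of $\sum_{i\le n}X_i$ converges in distribution to $Z$. Such laws are nondegenerate, and the domain is invariant under shifts. By the classical criterion~\cite[Section XVII.5]{feller}, a nondegenerate $Y_1$ lies in this domain if and only if its truncated second moment varies slowly:
\begin{equation}\label{eq:slow}
\lim_{x\to\infty}\frac{L(sx)}{L(x)}=1\ \text{ for all }s>0,\qquad\text{where } L(x)=\E[Y_1^2;\,|Y_1|\le x].
\end{equation}

When $P$ has variance $\sigma_P^2\in(0,\infty)$, let $U=Y_1/\sigma_P$. A family $\calP$ of such laws has \emph{uniformly bounded skew} if $M=\sup_{P\in\calP}\E_P|U|^3<\infty$. We will need only that
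\begin{equation}\label{eq:lindeberg}
\lim_{K\to\infty}\sup_{P\in\calP}\E_P[U^2;\,|U|>K]=0 .
\end{equation}
Bounded skew implies~\eqref{eq:lindeberg}, since the supremum is then at most $M/K$. So does a uniform bound on $\E_P|U|^{2+\delta}$ for any $\delta>0$.

\section{Validity of the IWR E-Variable}

\subsection{The main theorem}\label{sec:main}

We treat the pointwise setting as the case of a family with one member.

\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $\calP=\{P\}$ with $P\in\dan(\theta)$, or
\item[(b)] $\calP$ satisfies~\eqref{eq:lindeberg}, for instance because it has uniformly bounded skew.
\end{enumerate}
Let $\lambda\in\R$ and $R>0$ be constants. Let $(\lambda_n)$ be random variables, depending on the data in any way, such that $|\lambda_n|\le R$ almost surely and $\sup_{P\in\calP}P(|\lambda_n-\lambda|>\eps)\to0$ for every $\eps>0$. Then
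\[
\lim_{n\to\infty}\sup_{P\in\calP}\big|\E_P[E_n^\iwr(\theta(P);\lambda_n)]-1\big|=0 .
\]
In particular, $(E_n^\iwr(\theta(P);\lambda_n))$ is a sharp $\calP$-uniform asymptotic e-variable.
\end{theorem}

Case (a) gives the pointwise half of~\cite[Theorem 3.1]{chugg}, where $(\lambda_n)$ is bounded and converges almost surely. Case (b) gives the uniform half, where the skew is bounded and $(\lambda_n)$ is deterministic and convergent, hence bounded. The proof combines the next two results and is in Appendix~\ref{proof:main}.

\begin{remark}
The boundedness hypothesis is written in~\cite{chugg} as $\sup_n|\lambda_n|<\infty$ almost surely. The proof there uses a nonrandom bound \cite[Lemma C.1]{chugg}, as we do. With a random bound the statement is false; see Appendix~\ref{app:bounded}.
\end{remark}

\subsection{Tail bounds by random splitting}\label{sec:splitting}

The following bound is nonasymptotic and assumes no moments.

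\begin{proposition}\label{prop:split}
Let $Y_1,\dots,Y_n$ be iid real random variables, and let $T_m$ be the self-normalized sum of the first $m$ of them. Suppose that $c>0$ satisfies $P(|T_m|>c)\le1/16$ for all $m\le n$. Then, for every integer $k\ge1$,
\[
P\big(|T_n|\ge2(1+c)\sqrt k\,\big)\le2^{-k}.
\]
\end{proposition}

\begin{proof}
Assign each index $i\le n$ to one of $k$ blocks uniformly at random, independently of the other indices and of the data. For a block $I$, let $S_I=\sum_{i\in I}Y_i$, $V_I=(\sum_{i\in I}Y_i^2)^{1/2}$ and $T_I=S_I/V_I$. Let $N$ be the number of blocks with $|T_I|>c$. We estimate $\E[16^N]$ in two ways.

First condition on the assignment. The $k$ variables $T_I$ are then independent, and $T_I$ is distributed as $T_{|I|}$ (it is zero if $I$ is empty). Hence
\[
\E[16^N]\le(1+15/16)^k\le2^k .
\]

Now condition on the data, writing $P^*$ and $\E^*$, and suppose that $A=\{|T_n|\ge2(1+c)\sqrt k\}$ occurs. A given block $I$ contains each index independently with probability $1/k$, so
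\[
\E^*[(S_I-S_n/k)^2]\le V_n^2/k\qquad\text{and}\qquad\E^*[V_I^2]=V_n^2/k .
\]
If $|T_I|\le c$, then $|S_n|/k\le|S_I-S_n/k|+cV_I$. By the last display, the right side has conditional mean at most $(1+c)V_n/\sqrt k$. Markov's inequality gives
\[
P^*(|T_I|\le c)\le\frac{(1+c)V_n/\sqrt k}{|S_n|/k}=\frac{(1+c)\sqrt k}{|T_n|}\le\frac12 .
\]
Thus $\E^*[N]\ge k/2$ on $A$, and Jensen's inequality gives $\E^*[16^N]\ge4^k$ there. Comparing the two estimates, $4^kP(A)\le\E[16^N]\le2^k$.
\end{proof}

The distribution enters the bound only through $c$. This is why the uniform case needs no additional argument: one threshold for all of $\calP$ gives one tail bound for all of $\calP$.

\subsection{The central limit theorem along sequences of distributions}\label{sec:clt}

The next lemma supplies both the threshold $c$ and the limit law. No rate of convergence is needed. The proof, a truncation followed by a Taylor expansion, is in Appendix~\ref{proof:clt}.

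\begin{lemma}\label{lem:clt}
Let $\calP$ satisfy (a) or (b) of Theorem~\ref{thm:main}. For every sequence $(P_n)$ in $\calP$, the law of $T_n$ under $P_n$ converges weakly to $N(0,1)$.
\end{lemma}

\subsection{The resulting APH-CIs}\label{sec:cis}

For a fixed probability measure $\pi$ on a bounded interval $[-R,R]$, define
\[
E_n^\iwr(\theta;\pi)=\int E_n^\iwr(\theta;\lambda)\,\mathrm d\pi(\lambda).
\]
The following corollary is proved in Appendix~\ref{proof:cis}.

\begin{corollary}\label{cor:cis}
Let $\calP$ satisfy (a) or (b). Then $(E_n^\iwr(\theta(P);\pi))$ is a sharp $\calP$-uniform asymptotic e-variable, and the sets $\calH_n(\alpha)=\{\theta:E_n^\iwr(\theta;\pi)<1/\alpha\}$ form a $\calP$-uniform \aphci{} for the mean.
\end{corollary}

If $\pi$ is uniform on $\{-\lambda,\lambda\}$ with $\lambda>0$, then $\cosh x\ge e^{|x|}/2$ shows that
\[
\calH_n(\alpha)\subseteq\big\{\theta:|T_n(\theta)|<\log(2/\alpha)/\lambda+\lambda/2\big\}.
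\]
Enlarging the sets preserves validity, and the right side is the set inverted in~\cite[Theorem 3.2]{chugg}. If $\pi$ is a truncated Gaussian, we obtain the interval of~\cite[Theorem 3.6]{chugg}, now with a uniform guarantee.

\section{Conclusions}

The validity of the \iwr{} e-variable follows from asymptotic normality of $T_n$ alone, because random splitting converts a bound on one quantile into a bound on the whole tail. The distributional assumptions are used only in Lemma~\ref{lem:clt}. The form of the e-variable also matters little. The proof of Corollary~\ref{cor:cis} applies to $g(T_n)$ for any continuous $g\ge0$ of at most exponential growth with $\E g(Z)=1$, which includes the e-variables of~\cite{mcr} with positive exponent.

{\small
\begin{thebibliography}{99}
\bibitem{bg} V. Bentkus and F. G\"otze. The Berry--Esseen bound for Student's statistic. \emph{Annals of Probability}, 24(1):491--503, 1996.
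\bibitem{billingsley} P. Billingsley. \emph{Probability and Measure}. Wiley, third edition, 1995.
\bibitem{chugg} B. Chugg, E. Gauthier, M. I. Jordan, A. Ramdas, and I. Waudby-Smith. Post-hoc large-sample statistical inference. arXiv:2603.08002, 2026.
\bibitem{feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Volume II}. Wiley, second edition, 1971.
\bibitem{ggm} E. Gin\'e, F. G\"otze, and D. M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Annals of Probability}, 25(3):1514--1531, 1997.
\bibitem{iwr} N. Ignatiadis, R. Wang, and A. Ramdas. Asymptotic and compound e-values: multiple testing and empirical Bayes. arXiv:2409.19812, 2024.
\bibitem{li} X. Li, S.-H. Liu, Q.-M. Shao, H. Shi, and J.-Y. Xu. Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays. arXiv:2611.08137, 2026.
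\bibitem{mcr} D. Martinez-Taboada, B. Chugg, and A. Ramdas. Bentkus-type asymptotic e-values. arXiv:2606.06332, 2026.
\bibitem{mn} S. Minsker and M. Ndaoud. Robust and efficient mean estimation: an approach based on the properties of self-normalized sums. arXiv:2006.01986, 2020.
\bibitem{ny} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{romano} J. P. Romano. On non-parametric testing, the uniform behaviour of the $t$-test, and related problems. \emph{Scandinavian Journal of Statistics}, 31(4):567--584, 2004.
\end{thebibliography}
}

\appendix

\section{On the Boundedness of the Tuning Parameter}\label{app:bounded}

The constant $R$ in Theorem~\ref{thm:main} cannot be replaced by an almost surely finite random variable. Let $X_i$ equal $1$ with probability $3/4$ and $-3$ otherwise, so that $\theta=0$. Put $\lambda_n=\sqrt n$ on the event $B_n=\{X_1=\dots=X_n=1\}$ and $\lambda_n=1$ elsewhere. Almost surely $\lambda_n=1$ for all large $n$, so $\lambda_n\to1$ and $\sup_n\lambda_n<\infty$. On $B_n$, however, $T_n=\sqrt n$. Therefore
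\[
\E[E_n^\iwr(0;\lambda_n)]\ge P(B_n)\,e^{n/2}=(3\sqrt e/4)^n\to\infty .
\]

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

\paragraph{Step I: A common threshold.}
Choose $P_n\in\calP$ so that $P_n(|T_n|>2)$ is within $1/n$ of its supremum over $\calP$. Lemma~\ref{lem:clt} gives
\[
\sup_{P\in\calP}P(|T_n|>2)\to\Pr(|Z|>2)<0.05 .
\]
So the supremum is at most $1/16$ for all $n$ beyond some $n_0$. Since $|T_n|\le\sqrt n$, the constant $c=\max\{2,\sqrt{n_0}\}$ satisfies $P(|T_n|>c)\le1/16$ for every $n$ and every $P\in\calP$.

\paragraph{Step II: Exponential moments.}
Partition the sample space according to the integer $k\ge0$ for which $\sqrt k\le|T_n|/(2+2c)<\sqrt{k+1}$. By Proposition~\ref{prop:split}, the $k$th part has probability at most $2^{-k}$. Hence
\begin{equation}\label{eq:mgf}
\sup_n\sup_{P\in\calP}\E_P\big[e^{2R|T_n|}\big]\le\sum_{k\ge0}2^{-k}e^{4R(1+c)\sqrt{k+1}}<\infty .
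\end{equation}

\paragraph{Step III: Convergence of means.}
Let $(P_n)$ be any sequence in $\calP$, and consider $W_n=\exp(\lambda_nT_n-\lambda_n^2/2)$ under $P_n$. By Lemma~\ref{lem:clt} and Slutsky's theorem, $W_n$ converges in distribution to $\exp(\lambda Z-\lambda^2/2)$, which has mean one. Since $W_n^2\le e^{2R|T_n|}$, the second moments are bounded by~\eqref{eq:mgf}. Thus $\E_{P_n}[W_n]\to1$. As $(P_n)$ was arbitrary, the convergence is uniform over $\calP$. \qed

\subsection{Proof of Lemma~\ref{lem:clt}}\label{proof:clt}

All expectations at stage $n$ are under $P_n$.

\paragraph{Step I: Choosing a scale.}
We find constants $a_n$, positive for large $n$, such that $\xi_i=Y_i/a_n$ satisfies
\begin{equation}\label{eq:scale}
n\E[\xi_1^2;\,|\xi_1|\le\eps]\to1\ \text{ for all }\eps\in(0,1],\qquad n\E[|\xi_1|;\,|\xi_1|>1]\to0 .
\end{equation}

In case (b), take $a_n=\sigma_{P_n}\sqrt n$. The first quantity in~\eqref{eq:scale} equals $1-\E[U^2;|U|>\eps\sqrt n]$, and the second is at most $\E[U^2;|U|>\sqrt n]$. Both limits follow from~\eqref{eq:lindeberg}.

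In case (a), take $a_n=\sup\{x\ge0:nL(x)\ge x^2\}$. This is finite because $L(x)\le x\E|Y_1|$, and it tends to infinity because $L(x)>0$ for large $x$. As $L$ is nondecreasing, approaching $a_n$ from either side shows that $nL(a_n)=a_n^2$. The first quantity in~\eqref{eq:scale} is therefore $L(\eps a_n)/L(a_n)$, which tends to one by~\eqref{eq:slow}. For the second, fix $\delta\in(0,1/2)$. When $n$ is large, \eqref{eq:slow} gives $L(2x)\le(1+\delta)L(x)$ for all $x\ge a_n$. Summing over the ranges $2^j<|\xi_1|\le2^{j+1}$,
\[
n\E[|\xi_1|;\,|\xi_1|>1]\le\sum_{j\ge0}\frac{L(2^{j+1}a_n)-L(2^ja_n)}{2^jL(a_n)}\le\delta\sum_{j\ge0}\Big(\frac{1+\delta}2\Big)^j\le4\delta .
\]
Since $\delta$ was arbitrary, \eqref{eq:scale} holds.

\paragraph{Step II: Truncation.}
Let $\eta_i=\xi_i\ind{|\xi_i|\le1}$. Since $\E\xi_1=0$, the second limit in~\eqref{eq:scale} gives $n\E\eta_1\to0$. It also gives $nP_n(\eta_1\ne\xi_1)\to0$. The first limit gives $n\E\eta_1^2\to1$ and, for each $\eps\in(0,1)$,
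\[
n\E|\eta_1|^3\le\eps\,n\E\eta_1^2+n\E[\xi_1^2;\,\eps<|\xi_1|\le1]\to\eps ,
\]
so that $n\E|\eta_1|^3\to0$.

By Taylor's theorem, $\E e^{\mathrm it\eta_1}=1-t^2/(2n)+o(1/n)$ for each fixed $t$. Hence $\sum_{i\le n}\eta_i\to Z$ in distribution. The sum $\sum_{i\le n}\eta_i^2$ has mean tending to one and variance at most $n\E\eta_1^4\le n\E|\eta_1|^3\to0$, so it tends to one in probability. With probability tending to one, $\eta_i=\xi_i$ for all $i\le n$, in which case $T_n=\sum_i\eta_i/(\sum_i\eta_i^2)^{1/2}$. Slutsky's theorem finishes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:cis}}\label{proof:cis}

We have $E_n^\iwr(\theta(P);\pi)=g(T_n)$, where $g(t)=\int e^{\lambda t-\lambda^2/2}\,\mathrm d\pi(\lambda)$. This function is continuous and at most $e^{R|t|}$, and $\E g(Z)=1$ by Tonelli's theorem. Along any sequence $(P_n)$ in $\calP$, the variables $g(T_n)$ converge in distribution to $g(Z)$ by Lemma~\ref{lem:clt}, and their second moments are bounded by~\eqref{eq:mgf}. Hence $\E_P[g(T_n)]\to1$ uniformly over $\calP$. Finally, for every $\alpha>0$,
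\[
\frac{\ind{\theta(P)\notin\calH_n(\alpha)}}{\alpha}=\frac{\ind{g(T_n)\ge1/\alpha}}{\alpha}\le g(T_n).
\]
Taking the supremum over $\alpha$ and then expectations proves the second claim. \qed

\end{document}
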